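\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ir}[1]{\int_{\R^2}{#1}\,dx}
\newcommand{\iir}[1]{\iint_{\R^2\times\R^2}\rho(x)\,\rho(y)\,{#1}\,dx\,dy}
\newcommand{\nrm}[2]{\|{#1}\|_{#2}}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pc}{\mathsf c}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sI}{\mathsf I}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}

\title[Cumulated mass and logarithmic mean-field energies]{Cumulated mass estimates for the free energy and the Schr\"odinger-Poisson energy in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dolbeault, Frank and Jeanjean on the boundedness from below of a free energy and of a Schr\"odinger-Poisson energy in the plane, with a logarithmic external potential and a logarithmic nonlinearity. The lower bounds, including the optimal constant, come from Jensen's inequality with a reference density built from the mass contained in centered discs. Neither the logarithmic Hardy-Littlewood-Sobolev inequality nor the logarithmic Sobolev inequality is assumed. The same proof decides the cases which had been left open, so that the conditions on the parameters become necessary and sufficient.
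\end{abstract}

\maketitle

\section{The planar Schr\"odinger-Poisson energy and its logarithmic terms}\label{Sec:Model}

In the plane, the Green function of the Laplacian is a logarithm. At large scales, the Poisson energy of a density is then of the same order as its entropy and as its energy in a potential of logarithmic growth. Whether a combination of the three is bounded from below depends on the coupling constants, and the delicate cases are those in which the leading terms cancel.

For the variational theory of the planar Schr\"odinger-Poisson system, we refer to~\cite{Stubbe,CW}. An external potential was included in the logarithmic Hardy-Littlewood-Sobolev inequality by J.~Dolbeault and X.~Li in~\cite{DL}. Arbitrary coupling constants were then studied by J.~Dolbeault, R.L.~Frank and L.~Jeanjean in~\cite{DFJ}. The aim of this note is a simpler proof of the two theorems of~\cite{DFJ}.\medskip

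Given $\alpha$, $\beta$, $\gamma\in\R$ and $V(x):=2\log(1+|x|^2)$, the \emph{Schr\"odinger energy} is
\begin{multline*}
\mathcal E[u]:=\ir{|\nabla u|^2}+\alpha\ir{V\,|u|^2}\\
-\beta\iint_{\R^2\times\R^2}|u(x)|^2\,|u(y)|^2\log|x-y|\,dx\,dy+\gamma\ir{|u|^2\log|u|^2}\,.
\end{multline*}
The interaction is \emph{attractive} if $\beta<0$ and \emph{repulsive} if $\beta>0$. We fix a mass $M>0$ and work on
\[
\mathcal H_M:=\big\{u\in\mathrm H^1(\R^2)\,:\,\nrm u2^2=M\,,\ V\,|u|^2\in\mathrm L^1(\R^2)\big\}\,.
\]
For a probability density $\rho$ on $\R^2$, set
\begin{gather*}
\sS:=\ir{\rho\log\rho}\,,\qquad\sP:=\ir{\log(1+|x|^2)\,\rho}\,,\\
\sI:=\iir{\log|x-y|}\,.
\end{gather*}
We write $\sS[\rho]$, etc., if the density has to be specified. On the set $\mathcal X$ of the probability densities for which $\sS$ and $\sP$ converge absolutely, the \emph{free energy} and its infimum are
\[
\mathcal F_{\pa,\pb}[\rho]:=\sS+\pa\,\sP-\pb\,\sI\,,\qquad\mathcal C(\pa,\pb):=\inf_{\rho\in\mathcal X}\mathcal F_{\pa,\pb}[\rho]\,.
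\]
The free energy of~\cite{DFJ} is the $1$-homogeneous extension of $\mathcal F_{\pa,\pb}$, so unit mass is no restriction.

These are the natural domains. Young's inequality $s\,t\le s\log s+e^t$ with $s=\rho(x)$ and $t=-\log|x-y|$ gives
\[
\int_{|x-y|<1}\big|\log|x-y|\big|\,\rho(x)\,dx\le\nrm{\rho\log\rho}1+2\,\pi\quad\forall\,y\in\R^2\,.
\]
Since $|x-y|^2\le(1+|x|^2)\,(1+|y|^2)$, both $\sI$ and $\ir{\log|x|\,\rho}$ converge absolutely on $\mathcal X$. With $t=-V(x)$, we get $-V\rho-e^{-V}\le\rho\log\rho\le\rho^2$, so that $|u|^2/M\in\mathcal X$ if $u\in\mathcal H_M$. Conversely, the absolute convergence of $\sI$ implies $\sP<\infty$ by Fubini's theorem. Hence the moment condition, which is implicit in~\cite{DFJ}, only asks the terms of the energies to be finite, unless $\pa=\pb=0$ or $\alpha=\beta=0$. In these two cases our results hold with or without it.

In Section~\ref{Sec:Free} we prove two entropy inequalities and deduce the result on the free energy, Theorem~\ref{Thm:F}. The result on $\mathcal E$ is Theorem~\ref{Thm:E} in Section~\ref{Sec:Schr}. The only non-elementary tool is Riesz' rearrangement inequality, which is also used in~\cite{DFJ} and is needed here in the attractive case alone.

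\section{Entropy inequalities and free energy estimates}\label{Sec:Free}

\subsection{Two consequences of Jensen's inequality}

Let $\rho\in\mathcal X$. If $g\ge0$ is integrable and $\log g\in\mathrm L^1(\rho\,dx)$, the concavity of the logarithm gives
\begin{equation}\label{Jensen}
\ir{\rho\log g}-\sS=\int_{\rho>0}\rho\,\log\frac g\rho\,dx\le\log\ir g\,,
\end{equation}
with equality if $g$ is a multiple of $\rho$. We shall let $g$ depend on $\rho$ through the \emph{cumulated mass}
\[
m(x):=\int_{|y|<|x|}\rho(y)\,dy\,.
\]
This brings in $\sL:=\ir{\log(|x|^2)\,\rho}$ and the two positive, finite quantities
\begin{align*}
\sD&:=\iir{\big|\log|x|-\log|y|\big|}\,,\\
\sQ&:=\iir{\log\big(1+\min\{|x|,|y|\}^2\big)}\,.
\end{align*}

\begin{lemma}\label{Lem:Key}
For any $\rho\in\mathcal X$, radial or not, we have
\begin{align}
\sS+\sL&\ge-\log(\pi\,e^2\,\sD)\,,\label{KeyD}\\
\sS+\sP&\ge-\log(\pi\,e^2\,\sQ)\,.\label{KeyQ}
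\end{align}
\end{lemma}

\begin{proof}
Under the probability measure $\rho\,dx$, the variable $|x|$ has a continuous distribution function, so $m$ is uniformly distributed on $(0,1)$. Therefore
\[
\ir{\rho\log m}=\ir{\rho\log(1-m)}=\int_0^1\log t\,dt=-1\,.
\]
Now apply~\eqref{Jensen} to
\[
g_1:=\frac{m\,(1-m)}{\pi\,|x|^2}\quad\mbox{and}\quad g_2:=\frac{(1-m)^2}{\pi\,(1+|x|^2)}\,.
\]
The left-hand sides are $-2-\log\pi-\sL-\sS$ and $-2-\log\pi-\sP-\sS$. As for the right-hand sides, Fubini's theorem yields
\begin{align*}
\int_{\R^2}g_1\,dz&=\iir{\Big(\int_{|x|<|z|<|y|}\frac{dz}{\pi\,|z|^2}\Big)}=\sD\,,\\
\int_{\R^2}g_2\,dz&=\iir{\Big(\int_{|z|<\min\{|x|,|y|\}}\frac{dz}{\pi\,(1+|z|^2)}\Big)}=\sQ\,.
\end{align*}
In the first line the inner integral is $2\,(\log|y|-\log|x|)_+$, and we have symmetrized in $x$ and $y$.
\end{proof}

The idea of comparing a density with a function of its own distribution function comes from information theory: see the lower bound on the cumulative residual entropy by M.~Rao, Y.~Chen, B.C.~Vemuri and F.~Wang in~\cite{RCVW}. For radial densities and in the variable $\log|x|^2$, Inequality~\eqref{KeyD} is the known fact that the logistic law has maximal entropy for a given mean absolute difference: see J.R.M.~Hosking~\cite{Hosking}. Our observation is that $\sD$ and $\sQ$ are what the Poisson term provides, in the attractive and in the repulsive case respectively.

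\subsection{The range in which the free energy is bounded from below}

The next statement contains~\cite[Theorem~3]{DFJ}. It also covers the half-line $\pb=\pa-1>0$, which was left open there.

\begin{theorem}\label{Thm:F}
We have $\mathcal C(\pa,\pb)>-\infty$ if and only if
\begin{equation}\label{CondF}
-2\le\pb\le\min\{\pa-1,2\,\pa-2\}\quad\mbox{and}\quad(\pa,\pb)\neq(1,0)\,.
\end{equation}
For $0\le\pa<1$, we have
\[
\mathcal C(\pa,2\,\pa-2)=\log\frac{1-\pa}{e\,\pi}\,,
\]
and this infimum is not attained if $\pa>0$.
\end{theorem}

We treat in turn the repulsive case, the attractive case and the test functions. Both lower bounds end with the inequality $\log(\kappa\,t)\le\kappa\,t-1$, in the form
\begin{equation}\label{Calc}
\kappa\,t-\log(\pi\,e^2\,t)\ge\log\frac\kappa{e\,\pi}\quad\forall\,\kappa,\,t>0\,.
\end{equation}

\begin{lemma}\label{Lem:Rep}
If $0\le\pb\le\pa-1$ and $(\pa,\pb)\neq(1,0)$, then $\kappa:=\pa-1-\pb/2$ is positive and
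\[
\mathcal C(\pa,\pb)\ge\log\frac\kappa{e\,\pi}-\pb\log2\,.
\]
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
|x-y|^2\le4\,\big(1+\max\{|x|,|y|\}^2\big)=\frac{4\,(1+|x|^2)\,(1+|y|^2)}{1+\min\{|x|,|y|\}^2}\,.
\]
Taking logarithms and integrating against $\rho(x)\,\rho(y)$, we find
\begin{equation}\label{PI}
\sP-\sI\ge\tfrac12\,\sQ-\log2\,.
\end{equation}
From~\eqref{KeyQ},~\eqref{PI} and $\sP\ge\sQ$, it follows that
\[
\mathcal F_{\pa,\pb}[\rho]=(\sS+\sP)+(\pa-1-\pb)\,\sP+\pb\,(\sP-\sI)\ge\kappa\,\sQ-\log(\pi\,e^2\,\sQ)-\pb\log2\,.
\]
Here $\kappa$ is the sum of the nonnegative numbers $\pa-1-\pb$ and $\pb/2$, which are not both zero, so~\eqref{Calc} applies.
\end{proof}

\begin{lemma}\label{Lem:Att}
If $0\le\pa<1$ and $\kappa:=1-\pa$, then $\mathcal C(\pa,-2\,\kappa)=\log\frac\kappa{e\,\pi}$. There is no minimizer if $\pa>0$.
\end{lemma}

\begin{proof}
Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho\in\mathcal X$. It is equimeasurable with $\rho$ and has at least as much mass in every centered disc, so $\sS[\rho^*]=\sS[\rho]$, $\sP[\rho^*]\le\sP[\rho]$ and $\rho^*\in\mathcal X$. Riesz' inequality~\cite[Theorem~3.7]{LL} states that $\ir{\rho\,(k*\rho)}\le\ir{\rho^*\,(k*\rho^*)}$ if $k\ge0$ is radial, nonincreasing and vanishes at infinity. Taking $k(x)=\log R-\min\{\log|x|,\log R\}$ and letting $R\to\infty$, we get $\sI[\rho^*]\le\sI[\rho]$. Hence $\mathcal F_{\pa,-2\kappa}[\rho^*]\le\mathcal F_{\pa,-2\kappa}[\rho]$, and for both claims we may assume that $\rho$ is radial.

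The mean value of $y\mapsto\log|x-y|$ on the circle $|y|=r$ is $\max\{\log|x|,\log r\}$ (Newton's theorem). Since $2\max\{s,t\}=s+t+|s-t|$, we obtain $2\,\sI=\sL+\sD$. By~\eqref{KeyD} and~\eqref{Calc},
\begin{equation}\label{Att}
\mathcal F_{\pa,-2\kappa}[\rho]=(\sS+\sL)+\kappa\,\sD+\pa\,(\sP-\sL)\ge\log\frac\kappa{e\,\pi}+\pa\ir{\log\big(1+|x|^{-2}\big)\,\rho}\,.
\end{equation}
This is the lower bound, and it is strict for every $\rho$ if $\pa>0$.

To see that the constant is optimal, take for $\lambda>0$ the density
\[
\rho_\lambda(x)=\frac{\kappa\,\lambda\,|x|^{2\kappa-2}}{\pi\,(\lambda+|x|^{2\kappa})^2}\,,\quad\mbox{for which}\quad m(x)=\frac{|x|^{2\kappa}}{\lambda+|x|^{2\kappa}}\,.
\]
It belongs to $\mathcal X$, and $g_1=\rho_\lambda/\kappa$. Thus~\eqref{KeyD} is an equality and $\sD=1/\kappa$, so that~\eqref{Att} is an equality too. By scaling, its last integral equals $\ir{\log(1+\lambda^{-1/\kappa}\,|x|^{-2})\,\rho_1}$, which tends to $0$ as $\lambda\to\infty$ by dominated convergence.
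\end{proof}

The test functions serve for both theorems, so we allow a coefficient in front of the entropy and keep track of the gradient. They are adapted from~\cite[Lemmas~2 and~5]{DFJ}. A free exponent $s$ merges the translation, the two scalings and the splitting used there into one computation.

\begin{lemma}\label{Lem:Test}
Let $\pa$, $\pb$, $\pc\in\R$ and $s\le1$. Assume that
\[
\pa<s\,(\pc+\pb/2)\,,\quad\mbox{or}\quad\pa<\pb+s\,\pc\,,\quad\mbox{or}\quad\big(\,\pb=0\ \mbox{and}\ \pa=\pc>0\,\big)\,.
\]
Then $\pc\,\sS+\pa\,\sP-\pb\,\sI\to-\infty$ along a sequence $\rho_n=|v_n|^2$ with $v_n\in\mathcal H_1$. If $s\ge0$, this sequence can be chosen with $\nrm{\nabla v_n}2$ bounded.
\end{lemma}

\begin{proof}
Fix a smooth function $\varphi$ supported in the unit disc with $\nrm\varphi2=1$, a unit vector $\omega$ and $\varepsilon\in(0,1]$. For $R\ge1$, let
\[
v(x)=\sqrt{1-\varepsilon}\,\varphi(x)+\sqrt\varepsilon\,R^{-s}\,\varphi\big(R^{-s}\,(x-3\,R\,\omega)\big)\,,\qquad\rho=|v|^2\,.
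\]
The second bump is supported in $2\,R\le|x|\le4\,R$, and $R\le|x-y|\le5\,R$ if $x$ and $y$ lie in different bumps. Hence $v\in\mathcal H_1$, $\nrm{\nabla v}2\le\nrm{\nabla\varphi}2$ if $s\ge0$ and, up to terms which stay bounded as $R\to\infty$,
\[
\sS=-\,2\,s\,\varepsilon\log R\,,\quad\sP=2\,\varepsilon\log R\,,\quad\sI=\big(2\,\varepsilon\,(1-\varepsilon)+s\,\varepsilon^2\big)\log R\,.
\]
Consequently,
\[
\pc\,\sS+\pa\,\sP-\pb\,\sI=2\,\varepsilon\,\Big[\pa-s\,\pc-\pb\,\big(1-\varepsilon+\tfrac{s\,\varepsilon}2\big)\Big]\log R+O(1)\,.
\]
The bracket is negative for $\varepsilon=1$ under the first assumption, and for small $\varepsilon$ under the second one.

Under the third assumption, take $\rho=\frac\delta\pi\,(1+|x|^2)^{-1-\delta}$ with $0<\delta\le1$, and $v=\sqrt\rho$. Then $|\nabla v|\le v$, $v\in\mathcal H_1$ and $\sS+\sP=\log(\delta/\pi)-\delta\,\sP\le\log(\delta/\pi)\to-\infty$ as $\delta\to0$.
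\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:F}]
Assume~\eqref{CondF}. If $\pb\ge0$, Lemma~\ref{Lem:Rep} applies. If $\pb<0$, then $\pa\ge1+\pb/2\in[0,1)$, so $\mathcal F_{\pa,\pb}\ge\mathcal F_{1+\pb/2,\pb}$ and Lemma~\ref{Lem:Att} applies. That lemma also gives the claims on $\mathcal C(\pa,2\,\pa-2)$.

Conversely, let $\mathcal C(\pa,\pb)>-\infty$. By Lemma~\ref{Lem:Test} with $\pc=1$, we have $(\pa,\pb)\neq(1,0)$, $\pa\ge s\,(1+\pb/2)$ and $\pa\ge\pb+s$ for all $s\le1$. The choice $s=1$ gives the upper bound on $\pb$ in~\eqref{CondF}, and the limit $s\to-\infty$ gives the lower bound.
\end{proof}

\subsection{Remarks on earlier proofs and a remaining question}

In~\cite{DFJ}, the lower bounds combine three sharp inequalities: the logarithmic Hardy-Littlewood-Sobolev inequality $\sS+2\,\sI\ge-\log(e\,\pi)$ of E.~Carlen and M.~Loss~\cite{CL} and W.~Beckner~\cite{Beckner}, a reverse inequality based on the positivity of the Coulomb energy of a neutral charge, and~\eqref{Jensen} with fixed reference densities. The segment $\pb=2\,\pa-2$ requires in addition a scale invariant auxiliary problem, which is reduced to the first inequality by rearrangement and a change of variables, and whose optimizers are the densities $\rho_\lambda$.

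Here Lemma~\ref{Lem:Key} replaces all these steps except the rearrangement, and the sharp logarithmic Hardy-Littlewood-Sobolev inequality comes out as the case $\pa=0$ of Lemma~\ref{Lem:Att}. The closest proof of that case known to us is due to V.~Calvez and J.A.~Carrillo~\cite{CC}. It also relies on rearrangement, Newton's theorem, the cumulated mass and Jensen's inequality, but goes through an optimal transport map and the Euler-Lagrange equation of the optimizer.

The constant in Lemma~\ref{Lem:Rep} is not meant to be optimal. We do not determine $\mathcal C(\pa,\pa-1)$ for $\pa>1$.

\section{An interpolation inequality and Schr\"odinger energy estimates}\label{Sec:Schr}

The only role of the kinetic energy is to let us increase the coefficient of the entropy at a finite cost.

\subsection{An upper bound on the entropy}

We recall a classical argument, due to O.A.~Ladyzhenskaya for the $\mathrm L^4$ estimate. Let $v\in\mathrm H^1(\R^2)$ with $\nrm v2=1$ and $\rho=|v|^2$. For $j=1$, $2$ and almost every $x$, we have $|v(x)|^2\le\int_\R|v|\,|\partial_jv|\,dx_j$. We multiply these two bounds, integrate, and use the Cauchy-Schwarz inequality to get $\ir{\rho^2}\le\nrm{\nabla v}2^2$. Then~\eqref{Jensen} with $g=\rho^2$ gives a non-sharp logarithmic Sobolev inequality,
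\begin{equation}\label{LS}
\sS\le\log\big(\nrm{\nabla v}2^2\big)\,.
\end{equation}
No moment condition is involved, as~\eqref{LS} is trivial if $\sS=-\infty$.

\subsection{The range in which the Schr\"odinger energy is bounded from below}

\begin{theorem}\label{Thm:E}
Let $\alpha$, $\beta$, $\gamma\in\R$ and $M>0$. If $\beta=0$ and $\gamma=2\,\alpha>0$, then $\mathcal E$ is not bounded from below on $\mathcal H_M$. In all other cases, $\mathcal E$ is bounded from below on $\mathcal H_M$ if and only if
\begin{equation}\label{CondE}
\alpha\ge0\quad\mbox{and}\quad M\beta\le\min\{2\,\alpha,\,2\,\alpha-\gamma,\,4\,\alpha-2\,\gamma\}\,.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~10]{DFJ}. That theorem asserts unboundedness if $\alpha<0$ or $M\beta>\min\{2\,\alpha-\gamma,4\,\alpha-2\,\gamma\}$, and boundedness in the following cases, each of which satisfies~\eqref{CondE} and avoids the exceptional half-line:
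\begin{itemize}
\item $\alpha=0$, $\beta\le0$ and $M\beta+2\,\gamma\le0$;
\item $\alpha>0$, $\gamma\le0$ and $M\beta\le2\,\alpha$;
\item $\alpha>0$, $\gamma>0$, $M\beta\le4\,\alpha-2\,\gamma$ and $M\beta<2\,\alpha-\gamma$.
\end{itemize}
Theorem~\ref{Thm:E} also decides the remaining parameters. If $0\le2\,\alpha<M\beta\le2\,\alpha-\gamma$, the energy is unbounded from below. If $\gamma>0$ and $M\beta=2\,\alpha-\gamma\ge0$, it is bounded from below exactly when $\beta>0$.

\begin{proof}
With $u=\sqrt M\,v$, $\rho=|v|^2$, $\pa=2\,\alpha$ and $\pb=M\beta$, we have for any $\pc\in\R$
\begin{equation}\label{Split}
\frac{\mathcal E[u]}M-\gamma\log M=\Big(\nrm{\nabla v}2^2-(\pc-\gamma)\,\sS\Big)+\Big(\pc\,\sS+\pa\,\sP-\pb\,\sI\Big)\,,
\end{equation}
and~\eqref{CondE} reads
\begin{equation}\label{Four}
\pa\ge0\,,\quad\pa\ge\pb\,,\quad\pa\ge\gamma+\pb/2\,,\quad\pa\ge\gamma+\pb\,.
\end{equation}

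Take first $\pc=\gamma$. Lemma~\ref{Lem:Test}, with $s=0$ and with $s=1$, shows that $\mathcal E$ is unbounded from below if one of the inequalities in~\eqref{Four} fails, or if $\pb=0$ and $\pa=\gamma>0$.

Otherwise, take $\pc=\max\{0,\gamma,-\pb/2\}$. Since $\pc\ge\gamma$, the first parenthesis in~\eqref{Split} is at least $\inf_{t>0}\big(t-(\pc-\gamma)\log t\big)>-\infty$ by~\eqref{LS}. According to~\eqref{Four}, each of the numbers $0$, $\gamma$ and $-\pb/2$ is at most $\min\{\pa-\pb,\pa-\pb/2\}$. Hence
\[
-\,2\,\pc\le\pb\le\min\{\pa-\pc,2\,\pa-2\,\pc\}\,.
\]
If $\pc>0$, the second parenthesis is $\pc\,\mathcal F_{\pa/\pc,\pb/\pc}[\rho]$. It is bounded from below by Theorem~\ref{Thm:F}, because $(\pa/\pc,\pb/\pc)=(1,0)$ would mean $\pb=0$ and $\pa=\pc=\gamma>0$, which has been excluded. If $\pc=0$, then $0\le\pb\le\pa$, and the second parenthesis is at least $\pb\,(\sP-\sI)\ge-\,\pb\log2$ by~\eqref{PI}.
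\end{proof}

\end{document}
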